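\documentclass[aps,prl,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Disentangling interfering mechanisms of neutrinoless double beta
decay with half life sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Half life ratios of different isotopes test the mechanism of
neutrinoless double beta decay if one contribution dominates and its
hadronic couplings are known. We remove both assumptions. If $n$
independent nuclear matrix elements add with arbitrary complex
coefficients, the decay rates of $N$ isotopes obey sum rules which
contain no particle physics parameter. We prove that these rules are
sufficient as well as necessary if $N\le n+2$ or $n\le2$, and that
sufficiency can fail in every other case. Generically, exactly $2n$
isotopes are needed to identify $n$ interfering mechanisms. For two
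mechanisms we derive the critical matrix element error above which no
set of half lives can be excluded. For light and heavy neutrino
exchange it lies between 1\% and 12\% in fifteen published
calculations.
\end{abstract}

\maketitle

The observation of neutrinoless double beta ($0\nu\beta\beta$) decay
would establish that neutrinos have a Majorana mass \cite{SV}, but not
that this mass drives the decay. Deppisch and P\"as \cite{DP} and
Gehman and Elliott \cite{GE} proposed to settle the question by
comparing isotopes. If one mechanism dominates, its coupling cancels in
a ratio of half lives. In \cite{DP} such ratios were found to differ
between mechanisms by amounts ranging from 60\% to a factor of about
20. Gr\'af, Lindner and Scholer \cite{GLS} extended the comparison to
the 32 operators of the effective theory of \cite{master} and to
selected models, and identified unknown hadronic low-energy constants
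(LECs) as the limiting factor. LEC and nuclear uncertainties continue
to blur the predicted patterns \cite{review}. Recent work examines the
stability of single-operator ratios \cite{Ishi} and adds positron
emitting modes \cite{HP}.

Realistic models, however, induce several operators with unknown
phases. Several mechanisms with real couplings were treated in
\cite{SVF,FFLRS}, and two mechanisms were studied statistically with
real couplings \cite{ADV} or without interference \cite{LMN}. Closest
to the present work are Faessler {\it et al.} \cite{FMPSV,MPS}. They
solved the case of two mechanisms with a relative phase by treating the
squared couplings and the interference term as linear unknowns, and
obtained positivity conditions on three half lives. They noted that the
method extends to $n$ mechanisms, for which it has $n(n+1)/2$ unknowns.
In this letter we give an exact test for any $n$ which needs only $n+1$
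or $n+2$ isotopes. We also determine how many isotopes identify the
mechanisms, and what nuclear accuracy is required.

The decay amplitude is linear in the lepton number violating couplings.
Each LEC multiplies a nuclear matrix element (NME) and is the same in
all nuclei, so it can be absorbed into effective couplings
$\epsilon_k\in\mathbb C$, one for each NME. With the usual real NMEs,
the half life $T_i$ of isotope $i=1,\dots,N$ is given by
\cite{master,GLS}
\begin{equation}
 T_i^{-1}=\epsilon^\dagger H_i\,\epsilon=\tr(H_iX),\qquad
 X_{kl}={\rm Re}(\epsilon_k\epsilon_l^*). \label{rate}
\end{equation}
Here $H_i$ is built from NMEs and phase space factors, and is real,
symmetric and positive semidefinite, $H_i\succeq0$. The matrix $X$ is
the Gram matrix of the $\epsilon_k$, regarded as vectors in a plane.
The attainable $X$ are therefore exactly the matrices $X\succeq0$ of
rank at most two, and $X$ fixes $\epsilon$ up to a common phase and
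complex conjugation. Couplings with equal $X$ will not be
distinguished.

We call mechanisms {\it coherent} if they share the same electron
current, as do the mass mechanism, sterile neutrino exchange with
left-handed currents, and gluino exchange. They have a common phase
space factor $G_i$, and the experiments measure
\begin{equation}
 a_i\equiv(G_iT_i)^{-1/2}=|A_i|,\qquad
 A_i=\sum_k{\cal M}_{ik}\,\epsilon_k . \label{coh}
\end{equation}
Thus $H_i=G_im_im_i^T$, where $m_i^T$ is the $i$-th row of the NME
table ${\cal M}$. A set of half lives is {\it allowed} if some
$\epsilon$ reproduces it. In deciding this we may drop linearly
dependent columns, so that ${\cal M}$ has $n$ columns and rank $n$. We
first take the NMEs as known, and obtain the following results:

\begin{itemize}

\item{\bf Sum rules and the polygon condition}\\
By (\ref{rate}), allowed half lives satisfy
\begin{equation}
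 \sum_i\frac{\omega_i}{T_i}\ge0\qquad\mbox{for all real $\omega_i$ with}
 \quad\sum_i\omega_iH_i\succeq0. \label{sum}
\end{equation}
No coupling, phase or LEC appears in these rules. For coherent
mechanisms all half lives are allowed if $N=n$. If $N=n+1$, there is a
real vector $w\ne0$, unique up to scale, with
$\sum_iw_i{\cal M}_{ik}=0$ for all $k$. {\it The half lives are then
allowed if and only if}
\begin{equation}
 \frac{|w_j|}{\sqrt{G_jT_j}}\le\sum_{i\ne j}\frac{|w_i|}{\sqrt{G_iT_i}}
 \qquad\mbox{for all }j. \label{poly}
\end{equation}
Indeed, complex numbers $A_i$ are of the form (\ref{coh}) exactly if
$\sum_iw_iA_i=0$, that is, if the $w_iA_i$ form a closed polygon.
Segments of given lengths can be joined to a closed, possibly
degenerate, planar polygon exactly if none is longer than all others
together. For $n=1$, (\ref{poly}) reduces to the half life ratio of
\cite{DP}, and for $n=2$ it describes the allowed region of
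\cite{FMPSV}. The same inequality is known for null vectors of
correlation matrices \cite{SCPW}.

The condition on the lengths is necessary for a polygon in any
dimension. Hence any closed polygon can be made planar, and so can any
open chain with prescribed end points. We use this below.

\item{\bf Completeness of the sum rules}\\
{\it For coherent mechanisms with $N\le n+2$ or $n\le2$, all half lives
which satisfy (\ref{sum}) are allowed. For $N\le5$ this holds for any
mechanisms, coherent or not.}

The case $N=n+2$ is our central result. The general rank bounds of
Barvinok and Pataki \cite{BP} give the statement for $N\le5$, and for
$N=6$ with $n\ge4$, but not for larger $N$.

We first show that (\ref{sum}) implies
\begin{equation}
 T_i^{-1}=\tr(H_iX)\qquad\mbox{for some real $X\succeq0$ of any rank}.
 \label{relax}
\end{equation}
The rate vectors of this form make up a convex cone. After removing a
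common kernel of the $H_i$, their sum is positive definite. Bounded
rates then imply bounded $X$, so the cone is closed. A point outside it
is therefore separated from it by some $\omega$, with
$\sum_i\omega_i/T_i<0$ and $\tr(\sum_i\omega_iH_iX)\ge0$ for all
$X\succeq0$. This violates (\ref{sum}).

It remains to reduce the rank $r$ of $X$ to at most two. For $n\le2$
there is nothing to do. Write $X=BB^T$, where $B$ has $r$ columns. If
$N\le5$ and $r\ge3$ we argue as in \cite{BP}. The $N$ equations
$\tr(B^TH_iB\Delta)=0$ have a symmetric solution $\Delta\neq0$, since
there are at least six unknowns. Take the real $s$ of smallest modulus
for which $1+s\Delta$ is singular. Then $B(1+s\Delta)B^T\succeq0$ gives
the same rates and has lower rank, and the step can be repeated.

Now consider coherent mechanisms with $N\le n+2$. At most two linear
relations hold among the rows of ${\cal M}$. So there are vectors
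$u_i\in\mathbb R^2$ such that amplitudes are of the form (\ref{coh})
exactly if $\sum_iu_iA_i=0$. By (\ref{relax}), $B^Tm_i=a_iv_i$ with
unit vectors $v_i$, and $\sum_ia_iu_iv_i^T=0$. If the $v_i$ lie in a
plane, they can be read as the phases of the $A_i$. Absorbing $a_i$
into $u_i$, we thus need the following lemma.

{\it Let $u_1,\dots,u_N\in\mathbb R^2$. If the equation
\begin{equation}
 \sum_iu_iv_i^T=0 \label{close}
\end{equation}
is solved by unit vectors $v_i$ in some Euclidean space, it is solved
by unit vectors in a plane.}

The proof drives one angle to its extreme and then uses an equilibrium
condition, a device borrowed from the theory of bar frameworks
\cite{BC}. We work in $\mathbb R^N$ and use induction on $N$, the case
$N\le2$ being trivial. If the $u_i$ span at most a line, (\ref{close})
describes a single polygon, which can be made planar. Otherwise we
label them such that the $2\times2$ matrix $U=(u_1,u_2)$ is invertible.
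The solutions of (\ref{close}) form a compact set, and we pick one
which maximizes $t=v_1\cdot v_2$.

If $t=\pm1$, then $v_2=\pm v_1$. We replace $u_1,u_2$ by the single
vector $u_1\pm u_2$ and apply the induction hypothesis.

If $|t|<1$, then $v_1$ and $v_2$ span a plane $\Pi$. The matrix
\begin{equation}
 P\equiv\sum_{i\ge3}u_iv_i^T=-U(v_1,v_2)^T
\end{equation}
has rank two, its rows span $\Pi$, and
\begin{equation}
 PP^T=C(t)\equiv U\begin{pmatrix}1&t\\t&1\end{pmatrix}U^T .
\end{equation}
Let ${\cal B}$ be the set of all matrices $P'P'^T$, where
$P'=\sum_{i\ge3}u_iv_i'^T$ with arbitrary unit vectors $v_i'$. It is
convex, because it is a linear image of the set of Gram matrices
$(v_i'\cdot v_j')$, which are all positive semidefinite matrices with
unit diagonal. If $P'P'^T=C(t')$, the two rows of $-U^{-1}P'$ are unit
vectors with scalar product $t'$, and they complete the $v_i'$ to a
solution of (\ref{close}). By maximality, $C(t')\notin{\cal B}$ for all
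$t'>t$. Hence $C(t)$ is a boundary point of ${\cal B}$ in the space of
symmetric $2\times2$ matrices, and ${\cal B}$ has a supporting
hyperplane there. In other words, there is a symmetric $\Omega\ne0$
such that $v_3,\dots,v_N$ maximize $\tr(\Omega P'P'^T)$ among all unit
vectors. The Lagrange conditions read
\begin{equation}
 P^T\Omega\,u_i=\mu_iv_i,\qquad i\ge3 .
\end{equation}
Since $P^T$ is injective with range $\Pi$, we find $v_i\in\Pi$ whenever
$\Omega u_i\ne0$. The remaining $u_i$ lie in the kernel of $\Omega$, so
they are multiples $s_iu$ of one vector $u\neq0$. They contribute
$u\,(\sum s_iv_i)^T$ to $P$. The rows of $P$ and of all other
contributions lie in $\Pi$, and therefore $\sum s_iv_i\in\Pi$. This
chain can be replaced by a chain within $\Pi$ with the same lengths
$|s_i|$ and the same sum. Now (\ref{close}) holds with all $v_i$ in
$\Pi$, which completes the proof.

\item{\bf Sharpness of the range}\\
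{\it For every $n\ge3$ and $N\ge n+3$ there is a nonempty open set of
NME tables for which some half lives satisfy (\ref{sum}) but are not
allowed.}

The obstruction is the regular tetrahedron, as for bar frameworks
\cite{BC}. Take as rows the unit vectors $e_1,\dots,e_n$ and $e_1-e_2$,
$e_1-e_3$, $e_2-e_3$, repeating rows if $N>n+3$. Let $X\succeq0$ have
diagonal entries $1$ and all other entries $1/2$. The values
$a_i^2=m_i^TXm_i=1$ satisfy (\ref{sum}). To reproduce them,
$0,\epsilon_1,\epsilon_2,\epsilon_3$ would have to be four points in a
plane at mutual distance one, which is impossible. The values
$a_i^2=m_i^TXm_i$ remain forbidden for all nearby tables. Otherwise the
couplings for a sequence of tables converging to this one would be
bounded, as it has rank $n$, and a limit point would provide the four
points.

\item{\bf Number of isotopes needed for identification}\\
Let now ${\cal M}$ list any finite number $K>n$ of coherent candidate
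mechanisms, of which at most $n$ are active. We call $\epsilon$
{\it identified} if no other couplings with at most $n$ nonzero entries
give the same half lives. ``Almost all'' refers to Lebesgue measure.

{\it For almost all NME tables, almost all $\epsilon$ with $n$ nonzero
entries are identified if and only if $N\ge2n$. For $n\ge3$ and $N<2n$,
almost no $\epsilon$ is identified, for any table, even if the active
mechanisms are known.}

Mathematically this is conjugate phase retrieval, for which $4n-6$
generic measurements recover {\it all} vectors in $\mathbb C^n$ if
$n\ge4$ \cite{EL}. Sufficiency of $2n$ follows from a standard
dimension count \cite{count}. Fix $X$. The competing matrices $X'\ne X$
form a semialgebraic set of dimension at most $2n-1$. For each of them,
the equations $m_i^T(X'-X)m_i=0$ confine every row to a proper quadric
in $\mathbb R^K$. The tables which admit a competitor thus form a set
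of dimension at most $2n-1+N(K-1)$, which is less than $NK$ if
$N\ge2n$. Fubini's theorem gives the claim.

For necessity the delicate case is $N=2n-1$, where there are as many
data as parameters. Xu \cite{Xu} recently proved non-uniqueness up to a
phase in this case. For real NMEs, $\epsilon^*$ already is such a
second solution, so more is needed here. We adapt Hendrickson's
argument for frameworks \cite{Hend}.

Let $n\ge3$, $N\le2n-1$, and fix the active mechanisms. The matrices
$X\succeq0$ of rank two form a manifold $Q$ of dimension $2n-1$. The
rates are polynomial in the real and imaginary parts of $\epsilon$, so
their differential on $Q$ has its maximal rank for almost all
$\epsilon$. If this rank is below $2n-1$, the constant rank theorem
gives a curve of solutions through almost every $X$. Otherwise
$N=2n-1$, and the map $F$ given by the first $2n-2$ rates has rank
$2n-2$ almost everywhere. Then $H_1,\dots,H_{N-1}$ have no common
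kernel, since otherwise $F$ would depend on only $n-1$ complex
couplings and have rank at most $2n-3$. The level sets of $F$ among the
$X\succeq0$ of rank at most two are therefore compact.

The critical values of $F$ on $Q$ form a null set by Sard's theorem. So
do its values on matrices of rank at most one, since these depend on
$n<2n-2$ parameters. As $F$ is a submersion almost everywhere, almost
all $X$ are mapped outside both sets. The level set through such an $X$
is a compact one-dimensional manifold without boundary, so $X$ lies on
a circle of constant $F$. The last rate is periodic along this circle.
Its derivative at $X$ does not vanish, since the full differential has
rank $2n-1$. It therefore takes the same value at a second point
$X'\neq X$.

For $n=1$, a single half life is fitted by any candidate with nonzero
NME. For $n=2$ and $N=3$, the couplings of a known pair can be
determined \cite{FMPSV}, but the pair itself is in general ambiguous.
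To see this, compare the pairs $(1,2)$ and $(1,3)$. For almost all
tables their vectors $w$ and $w'$ are linearly independent, and neither
they nor ${\cal M}$ have a zero entry. At the point
$a_i=|{\cal M}_{i1}|$, each pair saturates exactly one of its
inequalities (\ref{poly}). Near this point the two allowed regions are
half spaces, with the independent normals
$\pm(w_i\,{\rm sgn}{\cal M}_{i1})$ and
$\pm(w_i'\,{\rm sgn}{\cal M}_{i1})$. They overlap in an open set, and
so an open set of couplings is not identified.

\end{itemize}

Completeness has a practical consequence. Where it holds, the allowed
rates form a closed convex cone. A compact convex confidence region for
the rates, which may combine signals with upper limits, is then
incompatible with a class of mechanisms exactly if one single rule
(\ref{sum}) excludes all of it. The search for this rule is a convex
problem, and no scan over phases or LECs is needed. In particular this
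covers the five isotopes $^{76}$Ge, $^{82}$Se, $^{100}$Mo, $^{130}$Te
and $^{136}$Xe for any number of operators. If a model restricts the
$\epsilon_k$ further, the rules remain necessary.

As an application we take the mass mechanism, including its contact
term \cite{contact}, together with the six short-range operators
${\cal O}_2^{(\prime)}$, ${\cal O}_3^{(\prime)}$, ${\cal O}_4$,
${\cal O}_5$ with left-handed electrons. This class contains gluino
exchange. At leading chiral order its amplitude involves only three
NMEs, whatever the LECs are. In the notation of \cite{master,GLS},
\begin{eqnarray}
 {\cal M}^{L}&=&-M_F/g_A^2+{\cal M}_{GT}+{\cal M}_T,\qquad
 {\cal M}^{S}=-M_{F,sd},\nonumber\\
 {\cal M}^{\pi}&=&-\tfrac12\left(M^{AP}_{GT,sd}+M^{AP}_{T,sd}\right)
 -M^{PP}_{GT,sd}-M^{PP}_{T,sd}.
\end{eqnarray}
Table \ref{t1} lists their values in the interacting boson model
(IBM-2) \cite{IBM}. Expanding three of the isotopes in terms of the
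other three, and labelling them by mass number, we obtain
\begin{eqnarray}
 A_{136}&=&0.240\,A_{76}+0.112\,A_{100}+0.317\,A_{130},\nonumber\\
 A_{82}&=&0.705\,A_{76}-0.058\,A_{100}+0.254\,A_{130},\label{rel}\\
 A_{128}&=&0.001\,A_{76}-0.042\,A_{100}+1.151\,A_{130}.\nonumber
\end{eqnarray}
Through (\ref{poly}), each line tests all seven mechanisms and all
their superpositions with four isotopes.

\begin{table}[!t]
\begin{center}
\begin{tabular}{l|cccccc}
\hline
 &$^{76}$Ge&$^{82}$Se&$^{100}$Mo&$^{128}$Te&$^{130}$Te&$^{136}$Xe\\
\hline
${\cal M}^L$&6.273&5.165&5.116&4.516&4.102&3.382\\
${\cal M}^S$&1.20&1.01&1.28&1.03&0.94&0.73\\
${\cal M}^\pi$&0.485&0.410&0.180&0.350&0.310&0.235\\
\hline
${\cal A}_E$&1.508&1.234&1.339&1.109&0.999&0.818\\
${\cal A}_{m_e}$&0.001&0.010&$-0.204$&$-0.049$&$-0.026$&$-0.011$\\
$a^\lambda$&3.88&4.58&5.16&1.21&3.22&2.58\\
\hline
\end{tabular}
\caption{Matrix elements of the tested class (top) and of the $\lambda$
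mechanism (bottom), evaluated from Tables 1 and 2 and Eqs.~(2.10),
(2.11) and (2.13) of \cite{GLS} with $g_A=1.271$. The digits are kept
to allow the arithmetic to be checked and do not indicate the nuclear
accuracy.}
\label{t1}
\end{center}
\end{table}

Suppose that the decay is actually caused by the right-handed current
$\lambda$ mechanism, which gave the largest effect in \cite{DP}. As a
benchmark we take the operator $C^{(6)}_{VR}$ of \cite{GLS} with its
contact terms set to zero. Up to a common factor it yields
\begin{equation}
 (a^\lambda)^2=\left(4G_{02}{\cal A}_E^2+2G_{04}{\cal A}_{m_e}^2
 -4G_{03}{\cal A}_E{\cal A}_{m_e}\right)/G_{01}.
\end{equation}
Inserting these values for $^{76}$Ge, $^{100}$Mo and $^{130}$Te, the
tested class requires
\begin{equation}
 a_{136}\le2.53,\qquad a_{82}\le3.85,\qquad a_{128}\ge3.49,
\end{equation}
whereas the $\lambda$ mechanism gives $2.58$, $4.58$ and $1.21$. In
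$^{76}$Ge, $^{100}$Mo, $^{130}$Te and $^{136}$Xe, interference can thus
imitate the $\lambda$ mechanism to within 2\% in amplitude. In
contrast, the $^{82}$Se half life is too short by a factor of 1.4, and
the $^{128}$Te half life is too long by a factor of 8, compared with
the closest value which any couplings, phases and LECs can produce. A
half life limit for $^{128}$Te would suffice for this test. Its phase
space factors are given to only one digit in \cite{GLS}. Their least
favourable rounding gives $a^\lambda_{128}=1.41$ and a factor of 6.

These factors take the NMEs at face value, so we turn to their errors.
A class of errors cancels exactly. The allowed region depends only on
the column space of ${\cal M}$, and is unchanged under
${\cal M}\to{\cal M}Z$ for any real invertible $Z$. This includes any
isotope-independent rescaling of an NME, and any isotope-independent
admixture of one NME to another. For example, changing the short-range
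correlations from Argonne to CD-Bonn type raises the shell model NMEs
for heavy neutrino exchange by about 45\% \cite{Men}. Yet for light and
heavy neutrinos, Table 1 of \cite{Men} gives
$A_{82}=1.02A_{76}-0.08A_{130}$ in the first case and
$A_{82}=1.03A_{76}-0.09A_{130}$ in the second.

For the remaining errors, let the true NMEs $\tilde{\cal M}$ satisfy
$|{\cal M}_{ik}-\tilde{\cal M}_{ik}|\le\delta|\tilde{\cal M}_{ik}|$
with $\delta<1$. We measure the cancellation among the contributions by
$\kappa=\max_i\sum_k|\tilde{\cal M}_{ik}\epsilon_k|/a_i\ge1$. With $w$
taken from the calculated table, the true amplitudes obey
\begin{equation}
 \Big|\sum_iw_i\tilde A_i\Big|
 =\Big|\sum_{i,k}w_i(\tilde{\cal M}_{ik}-{\cal M}_{ik})\epsilon_k\Big|
 \le\delta\kappa\sum_i|w_i|a_i .
\end{equation}
The left side is at least $|w_j|a_j-\sum_{i\ne j}|w_i|a_i$. If the left
side of (\ref{poly}) exceeds its right side by a factor $V$, the tested
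class therefore survives only if
\begin{equation}
 \delta\,\kappa\ge\frac{V-1}{V+1}. \label{robust}
\end{equation}
In the example, $^{82}$Se gives $V=1.19$ and $\delta\kappa>0.08$, while
$^{128}$Te gives $V\ge2.27$ and $\delta\kappa>0.38$. With 10\% errors,
the latter test can only be evaded if destructive interference reduces
the rate of some isotope by more than a factor of 14 from its fully
constructive value.

If cancellations are not limited, there is a sharp threshold. Consider
two coherent mechanisms with positive NMEs and $N\ge3$. Let $\rho_+$
and $\rho_-$ be the largest and smallest of the ratios
$\rho_i={\cal M}_{i2}/{\cal M}_{i1}$, and define
\begin{equation}
 \delta_c=\frac{\sqrt{\rho_+}-\sqrt{\rho_-}}
 {\sqrt{\rho_+}+\sqrt{\rho_-}}. \label{crit}
\end{equation}
{\it If $\delta>\delta_c$, every set of half lives can be fitted within
the errors, however many isotopes are measured. If $\delta<\delta_c$,
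an open set of half lives is excluded.}

For the proof, note that the true ratio $\tilde\rho_i$ ranges over
$[\rho_i/q,\rho_iq]$ with $q=(1+\delta)/(1-\delta)$, and that
$\delta>\delta_c$ means $q^2>\rho_+/\rho_-$. In that case
$\rho_0=\sqrt{\rho_+\rho_-}$ is an interior point of all these
intervals. For $\epsilon=s(-\rho_0,1)$ we have
$\tilde A_i=s\tilde{\cal M}_{i1}(\tilde\rho_i-\rho_0)$. As the NMEs of
isotope $i$ vary, $\tilde A_i/s$ covers a fixed neighbourhood of zero.
For large $s$ any given values $a_i$ are thus reached simultaneously.
If $\delta<\delta_c$, the intervals of the two extreme isotopes are
disjoint. Their $2\times2$ table is then invertible throughout the
compact error range. Their half lives bound $\epsilon$, and hence the
rate of any third isotope, from above.

\begin{table}[!t]
\begin{center}
\begin{tabular}{l|ccccc|ccccccc|c|cc}
\hline
 &\multicolumn{5}{c|}{Shell model}&\multicolumn{7}{c|}{QRPA}&EDF&
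 \multicolumn{2}{c}{IBM}\\
Set&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\
\hline
$\rho_+/\rho_-$&1.18&1.16&1.62&1.44&1.15&1.10&1.23&1.41&1.19&1.60&1.25&
1.19&1.14&1.05&1.49\\
$\delta_c$ [\%]&4.0&3.7&12.0&9.0&3.5&2.4&5.1&8.5&4.4&11.7&5.6&4.4&3.4&
1.1&9.9\\
\hline
\end{tabular}
\caption{Critical error (\ref{crit}) for interfering light and heavy
neutrino exchange, for the fifteen NME sets in Table I of \cite{LMN}.
The isotopes are $^{76}$Ge, $^{130}$Te and $^{136}$Xe, and for sets
8--15 also $^{100}$Mo.}
\label{t2}
\end{center}
\end{table}

That similar ratios $\rho_i$ hamper the separation of mechanisms is
well known \cite{FFLRS,LMN}, and (\ref{crit}) turns this observation
into an exact criterion. Table \ref{t2} shows values between 1\% and
12\%. All are below the accuracies of 15\% \cite{DP} and 20--40\%
\cite{GE} which were estimated for telling single mechanisms apart.
Adding a mechanism only enlarges the allowed region, so errors above
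$\delta_c$ also prevent the exclusion of any class containing these
two, unless $\kappa$ is limited or the errors are known to be
correlated. For the same reason, the numerical example above should be
read together with (\ref{robust}). Likewise, the count $2n$ concerns
generic and exactly known NMEs, and does not guarantee a well
conditioned reconstruction for a particular table.

In summary, we have extended the comparison of half lives from one
dominant mechanism to any number of interfering mechanisms with unknown
phases and hadronic couplings. A coherent class with $n$ independent
NMEs can be tested with $n+1$ isotopes. Its sum rules are complete for
all NME tables precisely if $N\le n+2$ or $n\le2$. Identifying $n$
active mechanisms generically takes $2n$ isotopes, regardless of the
number of candidates. For the experimental program, the IBM-2 example
favours adding $^{82}$Se or $^{128}$Te to the isotopes of the large
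searches, a conclusion which should be checked in other nuclear models.
For nuclear theory, the quantities to be calculated with controlled
errors are the coefficients of relations such as (\ref{rel}).

\end{document}
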